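\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Semigroup BMO without martingales]{Interpolation of semigroup BMO
spaces without martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short analytic proof of the theorem of Junge and Mei that the BMO
space of a symmetric Markov semigroup on a semifinite von Neumann algebra is an
endpoint for complex interpolation of noncommutative $L_p$ spaces, with
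constants of optimal order in $p$. The proof derives a good-$\la$ inequality
from an obstacle problem. It uses no martingales, and it removes the assumption
of a Markov dilation.
\end{abstract}

\maketitle
{\small {\bf Mathematics subject classification} (2020): 46L51 (42B35, 46B70,
47D07)}

\section*{Introduction}

Let $(T_t)$ be a symmetric Markov semigroup on a von Neumann algebra $\N$ with a
trace $\tau$. Using $T_t$ in place of averages over balls, one measures mean
oscillation by
\[ \|f\|_{BMO(\T)}=\sup_{t>0}\max\big\{\|T_t|f-T_tf|^2\|^{\frac12},\
   \|T_t|f^*-T_tf^*|^2\|^{\frac12}\big\}. \]
The main theorem of Junge and Mei \cite{JM} says that this space can replace
$L_\infty$ in complex interpolation, provided $(T_t)$ has a Markov dilation. The
conclusion involves only the semigroup, but the proof takes place in a much
larger algebra. This article answers the following question.

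\begin{prob}
Can the interpolation theorem for $BMO(\T)$ be proved
\begin{enumerate}
\item[(a)] inside $\N$, without dilations or martingale inequalities;
\item[(b)] by the same argument for finite and infinite traces;
\item[(c)] with universal constants of optimal order in $p$?
\end{enumerate}
\end{prob}

On $\mathbb R^n$, interpolation with BMO goes back to Fefferman and Stein
\cite{FS}. For noncommutative martingales it is due to Musat \cite{Mu}. The
proof in \cite{JM} reduces semigroups to martingales. It couples the dilation
with a stopped Brownian motion, applies the theory of noncommutative Hardy and
BMO spaces for continuous filtrations \cite{JP}, and returns to $\N$ through the
$L_p$ estimates of \cite{JMr}. We know of no other proof. The nontracial
extensions \cite{Ca,CV} build on this theorem, and recent applications such as
\cite{Mei26,XZ} still verify the dilation hypothesis in order to use it.

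We prove the following statement. Here $L_p^0$ is the complement in $L_p(\N)$ of
the fixed points of the semigroup, on which all BMO seminorms vanish. The other
definitions are recalled in Sections 1 and 2.

\begin{theorem}\label{main}
Let $(T_t)$ be a standard semigroup on a semifinite von Neumann algebra. Let $X$
be one of $BMO(\T)$, $BMO(\P)$, $bmo(\P)$, $BMO(\hat\Gamma)$, $BMO(\partial)$.
Then
\[ [X,L_1^0]_{\frac1p}=L_p^0,\qquad 1<p<\infty. \]
More generally, $[X,L_q^0]_{q/p}=L_p^0$ for $1\le q<p<\infty$, and with an
absolute constant $c$,
\[ \tfrac14\|f\|_{[X,L_q^0]_{q/p}}\le\|f\|_p\le c\,p\,\|f\|_{[X,L_q^0]_{q/p}}. \]
\end{theorem}

This is Theorem 0.2 of \cite{JM}, together with its quantitative form (Theorem
5.2(i) there) and its semifinite form (Section 5.2.2 there), without the
dilation hypothesis. The order $p$ is optimal, as $\log|1-z|$ on the unit circle
shows. Under an additional path continuity hypothesis, \cite{JM} also treats two
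other spaces, $bmo(\T)$ and $BMO(\Gamma)$. We do not reprove those variants.

The proof has three steps. Let $-A$ be the generator and $B=A^{1/2}$. First, an
obstacle problem controls the part of a selfadjoint $f$ above a level $\la$ by
$Bw$, where $w\ge0$ has a small support projection $e$. Second, every such $Bw$
behaves like an $H_1$ atom:
\begin{equation}\label{key}
 |\tau(bBw)|\le c\,\|b\|_{BMO(\partial)}\,\tau(e)^{\frac12}\|Bw\|_2 .
\end{equation}
These two facts give a good-$\la$ inequality. Third, Plancherel's theorem turns
that inequality into complex interpolation. Apart from basic interpolation
theory, the tools are the spectral theorem and the inequalities of
Kadison--Schwarz and Choi.

Several ingredients are adapted from earlier work. The obstacle decomposition
goes back to Br\'ezis and Strauss \cite{BS}. Ouyang, Spector and Stockdale
\cite{OSS} used it for $(-\Delta)^{1/2}$ as a substitute for the
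Calder\'on--Zygmund decomposition, and \cite{CJLL,BHV} develop it for semigroups
on measure spaces. Lemma \ref{obstacle} is a noncommutative version. The
monotonicity in Lemma \ref{avg}(i), and the method of integrating a monotone
operator weight by parts against a Carleson measure, come from Mei
\cite{Mei08,Mei12}. The norm comparisons of Section 2 are essentially those of
\cite{Mei08,JM}, and we include their proofs. The third step uses Peetre's
Fourier type argument \cite{Pe}, which Milman \cite{Mi} applied to classical
endpoint interpolation, followed by Wolff's bootstrap \cite{Wo}. Good-$\la$
inequalities for noncommutative martingales appear in \cite{JOW}. To our
knowledge, the new points are \eqref{key}, its proof by an explicit weight, and
its combination with the obstacle problem in Theorem \ref{good}.

\section{Preliminaries and notation}

\subsection{Noncommutative $L_p$ spaces}
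Throughout, $\tau$ is a normal semifinite faithful trace on $\N$, and
$L_p=L_p(\N,\tau)$ is realized as a space of $\tau$-measurable operators (see
\cite{PX}). We write $|f|^2=f^*f$, and $\|f\|\in[0,\infty]$ is the operator
norm. The letter $c$ denotes absolute constants which may change from line to
line.

For a Banach couple $(Y_0,Y_1)$, let $\F(Y_0,Y_1)$ be Calder\'on's space of
analytic functions on the strip $0\le\operatorname{Re}z\le1$. Call a function
\emph{elementary} if it is a finite sum $\sum_k\varphi_k(z)f_k$, where the
scalar functions $\varphi_k$ are bounded and continuous on the strip and
analytic inside. We use three standard facts, the last one only for $q>1$.
\begin{enumerate}
\item[(I1)] The elementary functions in $\F(Y_0,Y_1)$ with coefficients
$f_k\in Y_0\cap Y_1$ are dense in $\F(Y_0,Y_1)$ \cite[Lemma 4.2.3]{BL}.
\item[(I2)] $[L_{p_0},L_{p_1}]_\theta=L_p$ isometrically if
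$1\le p_0,p_1\le\infty$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$
\cite{PX}.
\item[(I3)] $[Y_0,[Y_0,Y_1]_\alpha]_\beta=[Y_0,Y_1]_{\alpha\beta}$ isometrically
for $0<\alpha,\beta<1$ \cite[Theorem 4.6.1]{BL}, \cite{Cw}.
\end{enumerate}

\subsection{Standard semigroups and their averages}
A semigroup $(T_t)_{t\ge0}$ on $\N$ is \emph{standard} if each $T_t$ is normal,
unital, completely positive and symmetric with respect to $\tau$, and
$T_tf\to f$ strongly as $t\to0$ for $f\in\N$. It then preserves $\tau$ and acts
as a strongly continuous contraction semigroup on $L_p$, $1\le p<\infty$. On
$L_2$ we have $T_t=\ee^{-tA}$ with $A$ positive and selfadjoint. Put
$B=A^{1/2}$.

An \emph{average} is an operator $S=\int T_u\,d\nu(u)$, where $\nu$ is a
probability measure on $[0,\infty)$. Averages commute with each other. They are
normal, unital, completely positive, symmetric and trace preserving, and they
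satisfy the Kadison--Schwarz inequality
\begin{equation}\label{KS}
 |Sf|^2\le S|f|^2,\qquad f\in\N\cup L_2 .
\end{equation}
We write $S\le S'$ if $S'-S$ preserves positivity. The Poisson semigroup
$P_t=\ee^{-tB}$ consists of averages, by the subordination formula
\begin{equation}\label{sub}
 P_t=\int_0^\infty\phi_t(u)T_u\,du,\qquad
 \phi_t(u)=\frac{t}{2\sqrt\pi}\,\ee^{-t^2/4u}u^{-3/2}.
\end{equation}
Primes denote derivatives in the time parameter. Differentiating \eqref{sub} and
using $\partial_t^2\phi=\partial_u\phi$, we see that $t\mapsto P_t$ is smooth on
$(0,\infty)$ in the operator norm of every $L_p$, $1\le p\le\infty$. In that
norm,
\begin{equation}\label{smooth}
 \|P_t'\|\le c/t,\qquad P_t''=AP_t=\lim_{h\to0}h^{-1}(1-T_h)P_t .
\end{equation}

Let $E$ be the orthogonal projection of $L_2$ onto $\ker A$. It is the strong
limit of $P_t$ as $t\to\infty$, so it is contractive on $L_1\cap\N$ for every
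$L_p$ norm, $1\le p\le\infty$. For $p<\infty$ it extends to $L_p$, and $L_p^0$
denotes its kernel. Put
\[ R_\delta=P_\delta-P_{1/\delta}=-\int_\delta^{1/\delta}P_t'\,dt,
   \qquad 0<\delta<1. \]
Then $R_\delta\to1-E$ strongly on $L_2$ as $\delta\to0$. By density,
\begin{equation}\label{Rlim}
 \tau(gR_\delta f)\to\tau(gf),\qquad f\in L_p^0,\quad g\in L_1\cap\N .
\end{equation}

\begin{lemma}\label{avg}
\begin{enumerate}
\item[(i)] $P_t/t\le P_s/s$ for $0<s\le t$.
\item[(ii)] $C_s=1/\cosh(sB)$ and $Q_s=sB/\sinh(sB)$ are averages, and
\[ Q_{2s}=C_sQ_s,\qquad C_s\le2P_s,\qquad C_sP_{2s}\le2P_s . \]
\item[(iii)] Let $\psi(x)=x(1+x)^{-1}$. If $S$ is an average and $x,y\in L_1$
are positive with $Sx\le y$, then $S\psi(x)\le\psi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\phi_t(u)/t$ decreases in $t$.

(ii) By Euler's products for $\cosh z$ and $\sinh z/z$, both operators have the
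form $\prod_k(1+\alpha_kA)^{-1}$ with $\alpha_k>0$ and $\sum\alpha_k<\infty$.
This is the average whose measure $\nu$ is the convolution of the exponential
distributions with means $\alpha_k$. The relations follow from
$\sinh2z=2\sinh z\cosh z$ and from the identity $C_s+C_sP_{2s}=2P_s$.

(iii) For bounded $x$, Choi's inequality \cite{Ch} gives
$S((1+x)^{-1})\ge(1+Sx)^{-1}$, and the right side dominates $(1+y)^{-1}$. In
general, apply this to $\min(x,n)$ and let $n\to\infty$.
\end{proof}

\section{Comparison of the BMO norms}

For $f\in\N\cup L_2$, the column seminorms of \cite{JM} that concern us are
\begin{align*}
 \|f\|_{BMO^c(\T)}^2&=\sup_t\|T_t|f-T_tf|^2\|,\\
 \|f\|_{BMO^c(\P)}^2&=\sup_t\|P_t|f-P_tf|^2\|,\\
 \|f\|_{bmo^c(\P)}^2&=\sup_t\|P_t|f|^2-|P_tf|^2\|,\\
 \|f\|_{BMO^c(\partial)}^2&=\sup_t\Big\|\int_0^tP_t|P_s'f|^2\,s\,ds\Big\|,\\
 \|f\|_{BMO^c(\hat\Gamma)}^2&=\sup_t\Big\|\int_0^tP_t\hat\Gamma_s\,s\,ds\Big\|.
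\end{align*}
In each case $\|f\|_X=\max\{\|f\|_{X^c},\|f^*\|_{X^c}\}$. Here
$\hat\Gamma_s=\Gamma(P_sf,P_sf)+|P_s'f|^2$, where
$2\Gamma(g,g)=(Ag)^*g+g^*Ag-A|g|^2$. Only $P_v\hat\Gamma_s$ with $v>0$ will
occur. By \eqref{smooth} it is always defined: with $U_s=|P_sf|^2$,
\begin{equation}\label{gamma}
\begin{split}
 2P_v\hat\Gamma_s&=P_vU_s''-P_v''U_s\\
 &=2P_v|P_s'f|^2+\lim_{h\to0}h^{-1}P_v\big(T_h|P_sf|^2-|T_hP_sf|^2\big).
\end{split}
\end{equation}
In particular $P_v\hat\Gamma_s\ge P_v|P_s'f|^2$, by \eqref{KS}. The next
proposition shows that $BMO(\partial)$ has the smallest of the five norms, up to
a constant.

\begin{prop}\label{compare}
Let $f\in\N\cup L_2$. Then
\begin{enumerate}
\item[(i)] $\sup_t\|tP_t'f\|\le4\|f\|_{BMO^c(\partial)}$;
\item[(ii)] $\|f\|_{BMO^c(\partial)}\le\|f\|_{BMO^c(\hat\Gamma)}
 \le\sqrt2\,\|f\|_{bmo^c(\P)}$;
\item[(iii)] $\|f\|_{BMO^c(\partial)}\le c\|f\|_{BMO^c(\P)}$ and
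 $\|f\|_{BMO^c(\P)}\le c\|f\|_{BMO^c(\T)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $s\le t$, \eqref{KS} and Lemma \ref{avg}(i) give
$|P_{2t}'f|^2\le P_{2t-s}|P_s'f|^2\le2P_t|P_s'f|^2$. Integrate over $(0,t)$
against $s\,ds$.

(ii) For $0<r<t$ and $s\ge r$, put $V(s)=P_{t+s-2r}U_s'-P_{t+s-2r}'U_s$. Then
$V'(s)=2P_{t+s-2r}\hat\Gamma_s$ by \eqref{gamma}, and $V(s)\to0$ as $s\to\infty$
by \eqref{smooth}. Hence
\[ -\partial_r(P_{t-r}U_r)=-V(r)=2\int_r^\infty P_{t+s-2r}\hat\Gamma_s\,ds . \]
By \eqref{KS}, $|P_tf|^2\le P_{t-r}U_r\le P_t|f|^2$. Also
$P_v\hat\Gamma_s\ge\frac vtP_t\hat\Gamma_s$ for $v\le t$, as we see by applying
Lemma \ref{avg}(i) to $P_\eps\hat\Gamma_s$ and letting $\eps\to0$. Integrating
in $r$ and keeping only the region $s/2<r<s<t$, we get
\begin{equation}\label{green}
\begin{split}
 P_t|f|^2-|P_tf|^2
 &\ge2\int_0^t\Big(\int_{s/2}^s\frac{t+s-2r}t\,dr\Big)P_t\hat\Gamma_s\,ds\\
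 &\ge\frac12\int_0^tP_t\hat\Gamma_s\,s\,ds
 \ \ge\ \frac12\int_0^tP_t|P_s'f|^2\,s\,ds .
\end{split}
\end{equation}

(iii) Let $\|f\|_{BMO^c(\P)}\le1$. Then $\|P_tf-P_{2t}f\|\le1$ by \eqref{KS}, so
\[ \|P_{2t}'f-P_{3t}'f\|=\|P_t'(P_tf-P_{2t}f)\|\le c/t . \]
Summing along a geometric sequence of ratio $3/2$ gives $\|P_t'f\|\le c/t$. Now
write $P_s'f=P_s'(f-P_tf)+P_{s+t}'f$ and apply \eqref{green} to $f-P_tf$:
\[ \int_0^tP_t|P_s'f|^2s\,ds
   \le4P_t|f-P_tf|^2+2\int_0^t\|P_{s+t}'f\|^2s\,ds\le c . \]

Next let $\|f\|_{BMO^c(\T)}\le1$, so that $\|T_tf-T_{2t}f\|\le1$ for all $t$.
Given $u,v>0$, let $n\ge0$ be the least integer with $v_0=2^{-n}v\le u$. Then
$T_u|f-T_{v_0}f|^2\le1$ and $\|T_{v_0}f-T_vf\|\le n$. Therefore
$T_u|f-T_vf|^2\le2+2n^2\le c(1+\log^2(v/u))$. By \eqref{sub} and the convexity
of $|\cdot|^2$,
\[ P_t|f-P_tf|^2\le c\iint\big(1+\log^2(v/u)\big)\phi_t(u)\phi_t(v)\,du\,dv . \]
This integral is finite, and by scaling it does not depend on $t$.
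\end{proof}

We take the spaces $X$ as in \cite[Section 5]{JM}. For a finite trace, $X$
consists of the $f\in L_2^0$ with $\|f\|_X<\infty$. For an infinite trace, one
completes the bounded elements, modulo fixed points, in the strong topology
defined by the relevant quadratic expression above, and intersects the column
and row completions. An element $f$ of a completion is identified with the
family $(P_t'f)_{t>0}$ in $\N$. By \eqref{Rlim}, an element of $L_p^0$ is also
determined by its family $(P_t'f)_{t>0}$, and in this sense $X$ and $L_p^0$ are
compatible. We need only the following two properties of $X$.

\begin{cor}\label{X}
Let $X$ be one of the five spaces.
\begin{enumerate}
\item[(i)] If $f\in\N\cap L_2^0$, then $f\in X$ and $\|f\|_X\le2\|f\|$.
\item[(ii)] If $f\in X$, then $R_\delta f\in\N$ and
$\|R_\delta f\|_{BMO(\partial)}\le c\|f\|_X$.
\end{enumerate}
\end{cor}

\begin{proof}
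Part (i) follows from the definitions and Proposition \ref{compare}(ii). In (ii)
we have $P_t'f\in\N$ (for a finite trace, by Proposition \ref{compare}), so
$R_\delta f\in\N$. Suppose $X\ne BMO(\hat\Gamma)$. By \eqref{KS}, the quadratic
expression for $P_sf$ is dominated by $P_s$ applied to that for $f$ or, in the
case of $bmo(\P)$, by that for $f$ at time $t+s$. So $P_s$ is a contraction of
$X$, also after completion, and $\|R_\delta f\|_X\le2\|f\|_X$. Now apply
Proposition \ref{compare} to $R_\delta f\in\N$. The case of $BMO(\hat\Gamma)$
follows from that of $BMO(\partial)$, whose quadratic expression is smaller.
\end{proof}

\section{A good-$\la$ inequality for semigroups of operators}

We will use the following identity twice. If $0\le w\in L_1$ has support
projection $e$, then $\tau(P_sw)=\tau(w)=\tau(ew)$, and so
\begin{equation}\label{leak}
 \tau\big(e(w-P_sw)\big)=\tau\big((1-e)P_sw\big)\ge0 .
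\end{equation}
Below, $\dom(B)$ is the domain of $B$ in $L_2$, and $f_+$ is the positive part
of a selfadjoint $f$.

\subsection{The obstacle problem}

\begin{lemma}\label{obstacle}
Let $f=f^*\in L_2^0$ and $\la,\gamma>0$. There is a positive $w\in\dom(B)$,
whose support $e$ has finite trace, such that
\begin{enumerate}
\item[(i)] $\|Bw\|_2^2\le\tau(fBw)$;
\item[(ii)] $\la\tau(e)\le\tau(fe)$;
\item[(iii)] $\|(f-\la)_+\|_2\le\|Bw\|_2+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$, consider on the positive cone of $L_2$ the functional
\[ J(v)=\tfrac12\|B^{\frac12}v\|_2^2+\tfrac\eps2\|v\|_2^2+\la\tau(v)-\tau(fv)
   \in(-\infty,\infty]. \]
It is convex and coercive, and $J(0)=0$. It is lower semicontinuous, since
$B^{1/2}$ is closed and $\tau(v)$ is the supremum of $\tau(gv)$ over projections
$g$ of finite trace. So $J$ has a minimizer $w$. Differentiating along segments
gives
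\begin{equation}\label{VI}
 \langle B^{\frac12}w,B^{\frac12}(v-w)\rangle
 +\tau\big((\eps w+\la-f)(v-w)\big)\ge0\qquad\text{if }J(v)<\infty .
\end{equation}

Take $v=P_tw$ and put $d_t=(w-P_tw)/t$. We have $\tau(d_t)=0$ and
$\tau(wd_t)\ge0$. Since $(1-\ee^{-t\beta})/t\le\beta$ for $\beta\ge0$, the
spectral theorem and \eqref{VI} give
\[ \|d_t\|_2^2\le\langle B^{\frac12}w,B^{\frac12}d_t\rangle\le\tau(fd_t). \]
Thus $\|d_t\|_2\le\|f\|_2$. Letting $t\to0$ yields $w\in\dom(B)$,
$\|Bw\|_2\le\|f\|_2$ and (i). Approximating $v$ by $P_tv$, we can now rewrite
\eqref{VI} as
\begin{equation}\label{VI2}
 \tau\big((Bw+\eps w+\la-f)(v-w)\big)\ge0,\qquad 0\le v\in L_1\cap L_2 .
\end{equation}

Take $v=w-te_t$, where $e_t=1_{(t,\infty)}(w)$. Then
\[ \la\tau(e_t)\le\tau\big((f-Bw)e_t\big)\le\|f-Bw\|_2\,\tau(e_t)^{\frac12}. \]
Letting $t\to0$ shows that $\tau(e)<\infty$ and
$\la\tau(e)\le\tau(fe)-\tau(eBw)$. By \eqref{leak}, $\tau(eBw)\ge0$. This proves
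(ii).

Taking $v=w+(f-\la)_+$ in \eqref{VI2} gives
$\|(f-\la)_+\|_2\le\|Bw\|_2+\|\eps w\|_2$. It remains to see that $\eps w\to0$
as $\eps\to0$. The choice $v=0$ gives $\|\eps w\|_2^2\le\tau(f\,\eps w)$, so
$\eps w$ is bounded in $L_2$. Moreover $B(\eps w)\to0$, and $f$ lies in the
closure of the range of $B$. Hence $\tau(f\,\eps w)\to0$, and (iii) holds for
small $\eps$.
\end{proof}

\subsection{Pairing with BMO}
In the next proof, $a_s$ plays the role of the indicator function of a tent over
$e$, at height $s$. Inside the tent we use the Carleson condition. Outside it we
use an $L_1$ estimate which telescopes.

\begin{prop}\label{atom}
There is an absolute constant $c_0\ge1$ with the following property. If
$b=b^*\in L_2$, and $w\in\dom(B)$ is positive with support $e$ of finite trace,
then
\[ |\tau(bBw)|\le c_0\|b\|_{BMO(\partial)}\,\tau(e)^{\frac12}\|Bw\|_2 . \]
\end{prop}

\begin{proof}
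By homogeneity, assume $\|b\|_{BMO(\partial)}\le1$ and $\|Bw\|_2^2=\tau(e)$.
Note that $w\in L_1$. Put
\[ x_s=P_sw/s,\qquad k_s=(1+x_s)^{-1},\qquad a_s=1-k_s=\psi(x_s). \]
By Lemma \ref{avg}(i) and (ii), $x_s$ decreases in $s$ and $C_sx_{2s}\le x_s$.
By Lemma \ref{avg}(iii), $a_s$ also decreases, and
\begin{equation}\label{super}
 C_sa_{2s}\le a_s .
\end{equation}
We have $a_s\le1$, $a_s\le x_s$ and $\|w-P_sw\|_2\le s\|Bw\|_2$. So \eqref{leak}
gives
\begin{equation}\label{mass}
 \tau(a_s)\le\tau(e)+\tau\big((1-e)x_s\big)
 \le\tau(e)+\tau(e)^{\frac12}\|Bw\|_2=2\tau(e).
\end{equation}

\emph{A reproducing formula.} Define the selfadjoint elements
\[ y_s=Q_s(P_{s/4}-P_{s/2})b,\qquad z_s=(x_s-x_{2s})-2(x_{2s}-x_{4s}). \]
Then $y_s=\eta(sB)b$ and $z_s=\zeta(sB)Bw$, where
\[ \eta(t)=\frac{t\,(\ee^{-t/4}-\ee^{-t/2})}{\sinh t},\qquad
   \zeta(t)=\frac{\ee^{-t}(1-\ee^{-t})^2(2+\ee^{-t})}{2t}. \]
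Both functions are positive on $(0,\infty)$ and are $O(\min(t,1/t))$. With
$\kappa=\int_0^\infty\eta\zeta\,\frac{dt}t>0$, the spectral theorem gives
\begin{equation}\label{repro}
 \kappa\,\tau(bBw)=\int_0^\infty\tau(y_sz_s)\frac{ds}s,\qquad
 \int_0^\infty\|z_s\|_2^2\frac{ds}s\le c\,\tau(e).
\end{equation}
Split $y_s=a_sy_s+k_sy_sa_s+k_sy_sk_s$. Since $0\le a_s,k_s\le1$,
\begin{equation}\label{split}
 |\tau(y_sz_s)|\le2\,\tau(a_sy_s^2)^{\frac12}\|z_s\|_2
 +\|y_s\|\,\|k_sz_sk_s\|_1 .
\end{equation}

\emph{Inside the tent.} Let $m_s=Q_s\int_0^{s/2}|P_t'b|^2t\,dt$. Since
$Q_s=Q_{s/2}C_{s/2}\le2Q_{s/2}P_{s/2}$, we have $0\le m_s\le2$. By \eqref{KS}
and the Cauchy--Schwarz inequality,
\[ y_s^2\le Q_s\Big|\int_{s/4}^{s/2}P_t'b\,dt\Big|^2
   \le Q_s\int_{s/4}^{s/2}|P_t'b|^2t\,dt=m_s-C_{s/2}m_{s/2}. \]
In particular $\|y_s\|\le\sqrt2$. Fix $\sigma\in[1,2)$ and let $s_j=2^j\sigma$.
Summation by parts gives
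\[ \sum_{j=-n}^n\tau(a_{s_j}y_{s_j}^2)
   \le\sum_{j=-n}^{n-1}\tau\big(m_{s_j}(a_{s_j}-C_{s_j}a_{s_{j+1}})\big)
   +\tau(m_{s_n}a_{s_n}). \]
By \eqref{super}, we may replace each $m_{s_j}$ by its upper bound $2$. The
right side then telescopes to $2\tau(a_{s_{-n}})\le4\tau(e)$. Letting
$n\to\infty$ and integrating against $d\sigma/\sigma$, we obtain
\begin{equation}\label{inside}
 \int_0^\infty\tau(a_sy_s^2)\frac{ds}s\le4\tau(e).
\end{equation}

\emph{Outside the tent.} Put $d=x_s-x_{4s}$. Both brackets in the definition of
$z_s$ are positive, so $\|k_sz_sk_s\|_1\le2\tau(k_sdk_s)$. The resolvent
identity, applied twice, gives
\[ a_s-a_{4s}=k_{4s}-k_s=k_sdk_s+k_sdk_{4s}dk_s\ge k_sdk_s . \]
Hence, by \eqref{mass},
\begin{equation}\label{outside}
 \int_0^\infty\|k_sz_sk_s\|_1\frac{ds}s
 \le2\int_0^\infty\big(\tau(a_s)-\tau(a_{4s})\big)\frac{ds}s
 \le(4\log4)\,\tau(e).
\end{equation}
Together, \eqref{repro}--\eqref{outside} give $|\tau(bBw)|\le c\,\tau(e)$.
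\end{proof}

\begin{theorem}\label{good}
Let $f=f^*\in L_2^0$, and let $f=b+h$ with $b,h\in L_2$ selfadjoint. Then for
$0\le\mu<\la$,
\[ \|(f-\la)_+\|_2\le\|h\|_2
   +\frac{c_0\|b\|_{BMO(\partial)}}{\la-\mu}\,\|(f-\mu)_+\|_2 . \]
\end{theorem}

\begin{proof}
Take $w$ and $e$ from Lemma \ref{obstacle}. By part (i) of that lemma and
Proposition \ref{atom},
\[ \|Bw\|_2\le\|h\|_2+c_0\|b\|_{BMO(\partial)}\tau(e)^{\frac12}. \]
By part (ii),
$(\la-\mu)\tau(e)\le\tau((f-\mu)e)\le\|(f-\mu)_+\|_2\,\tau(e)^{1/2}$. Insert
these two estimates into part (iii) and let $\gamma\to0$.
\end{proof}

\section{Interpolation}

\subsection{Interpolation with $L_2$}

\begin{lemma}\label{L2}
Let $4\le p<\infty$ and $M_0,M_1>0$. Let $F$ be elementary, with coefficients in
$L_2^0$ of finite $BMO(\partial)$ norm. If $\|F(it)\|_{BMO(\partial)}\le M_0$
and $\|F(1+it)\|_2\le M_1$ for all real $t$, then
\[ \|F(2/p)\|_p\le c\,p\,M_0^{1-2/p}M_1^{2/p}. \]
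\end{lemma}

\begin{proof}
Multiplying $F$ by $M_0^{z-1}M_1^{-z}$, we may assume $M_0=M_1=1$. Let
$\theta=2/p\le\frac12$. The harmonic measure of the strip at $\theta$ has the
density
\[ \omega_j(t)=\frac{\sin\pi\theta}{2(\cosh\pi t-(-1)^j\cos\pi\theta)} \]
on the line $j+i\mathbb R$, $j=0,1$. Here $\int\omega_0=1-\theta$,
$\int\omega_1=\theta$ and $\omega_1\le\frac12$. For $r>0$, the Poisson formula
for $r^{1-z/\theta}F(z)$ gives $F(\theta)=b_r+h_r$, where
\begin{align*}
 b_r&=r\int r^{-it/\theta}F(it)\,\omega_0(t)\,dt,\\
 h_r&=r^{1-p/2}\int r^{-it/\theta}F(1+it)\,\omega_1(t)\,dt .
\end{align*}
Clearly $\|b_r\|_{BMO(\partial)}\le r$. By Plancherel's theorem in the variable
$\theta^{-1}\log r$,
\begin{equation}\label{planch}
 \int_0^\infty\|h_r\|_2^2\,r^{p-3}dr
 =2\pi\theta\int\|F(1+it)\|_2^2\,\omega_1(t)^2dt\le\pi\theta^2\le1 .
\end{equation}

Let $f$ be one of $\pm\operatorname{Re}F(\theta)$,
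$\pm\operatorname{Im}F(\theta)$, and put $D(\la)=\|(f-\la)_+\|_2$. Theorem
\ref{good}, applied to the corresponding parts of $b_r$ and $h_r$, gives
\[ D\big(2c_0(p+1)r\big)\le\|h_r\|_2+\tfrac12D(2c_0pr). \]
For $K>0$, let $I$ be the norm of the left side in $L_2((0,K),r^{p-3}dr)$. It is
finite because $D\le\|f\|_2$. By a change of variable, the norm of $D(2c_0pr)$
is at most $(1+\frac1p)^{(p-2)/2}I\le\sqrt3\,I$. So \eqref{planch} gives
$I\le1+\frac{\sqrt3}2I$, whence $I\le8$. Letting $K\to\infty$, we find
\[ \frac{2\|f_+\|_p^p}{p(p-1)(p-2)}=\int_0^\infty D(\la)^2\la^{p-3}d\la
   \le64\big(2c_0(p+1)\big)^{p-2}. \]
Thus $\|f_+\|_p\le cp$ for each of the four choices of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{X}(i), $1-E$ maps $L_1\cap\N$ into $X\cap L_q^0$, with
$\|(1-E)f\|_X\le4\|f\|$ and $\|(1-E)f\|_q\le2\|f\|_q$. By (I1) and (I2),
\begin{equation}\label{easy}
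 L_p^0\subset[X,L_q^0]_{q/p}\quad\text{with norm at most }4 .
\end{equation}

For the converse, first let $q=1$. Let $F$ be an elementary function in the unit
ball of $\F(X,L_1^0)$, with coefficients in $X\cap L_1^0$. By Corollary
\ref{X}(ii), $G=R_\delta F$ has coefficients in $\N\cap L_1^0$, and
$\|G(it)\|_{BMO(\partial)}\le c$. The numbers
\[ N_p=\sup_{t\in\mathbb R}\|G(\tfrac1p+it)\|_p,\qquad1\le p<\infty, \]
are therefore finite, and $N_1\le2$. Lemma \ref{L2}, applied to
$z\mapsto G(\frac z2+it)$, gives
\[ N_p\le c\,p\,N_2^{2/p},\qquad p\ge4 . \]
By (I2), used on the strip $\frac14\le\operatorname{Re}z\le1$,
\[ N_2\le N_4^{2/3}N_1^{1/3}\le cN_2^{1/3}. \]
Hence $N_2\le c$, and so $N_p\le cp$ for $p\ge4$. For $1<p<4$, (I2) gives
$N_p\le\max(N_1,N_4)\le c$. These bounds do not depend on $\delta$. By
\eqref{Rlim} it follows that $F(\frac1p)\in L_p^0$ and
$\|F(\frac1p)\|_p\le cp$.

Now let $F\in\F(X,L_1^0)$ be arbitrary, and approximate it by elementary $F_n$
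as in (I1). By the estimate just proved, $F_n(\frac1p)$ converges in $L_p^0$ to
an element of norm at most $cp\|F\|_{\F}$. By \eqref{easy}, this element is
$F(\frac1p)$. This proves the theorem for $q=1$.

For $q>1$, \eqref{easy} and (I3) give
\[ [X,L_q^0]_{q/p}\subset\big[X,[X,L_1^0]_{1/q}\big]_{q/p}=[X,L_1^0]_{1/p} \]
with norm at most $4$, and the case $q=1$ finishes the proof. \qed

\medskip
{\bf An open problem.} Lemma \ref{obstacle} remains true, with the same proof,
when $B$ is replaced by $A$. Does Proposition \ref{atom} hold with $A$ in place
of $B$ and with $\|b\|_{bmo(\T)}=\sup_t\|T_t(b^2)-(T_tb)^2\|^{1/2}$ in place of
$\|b\|_{BMO(\partial)}$? A positive answer would extend Theorem \ref{good} to
$bmo(\T)$ with no assumption of path continuity. Our weight does not serve for
this purpose, because Lemma \ref{avg}(i) fails for $T_t$ in general.

\end{document}
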